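\documentclass[11pt, letterpaper]{article}

\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{xspace}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newenvironment{properties}
{\begin{enumerate}[label={\normalfont(\thetheorem\alph*)},leftmargin=*,itemsep=0pt,topsep=3pt]}
{\end{enumerate}}

\newcommand{\eps}{\epsilon}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\CKM}{{\sf CKM}\xspace}

\begin{document}

\title{Capacitated $k$-median with $(1+\eps)k$ open facilities\\ by reverse greedy with swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacitated $k$-median (\CKM) problem asks for $k$ facilities in a metric space, and an assignment of clients to them that obeys a given capacity at each facility, such that the total distance from the clients to their facilities is minimum. Li showed that for soft capacities, $(1+\eps)k$ facilities suffice to get within a factor $O\big(\frac1{\eps^2}\log\frac1\eps\big)$ of the optimum in time $n^{O(1/\eps)}$. His proof, like its recent simplification by Dai and Li, rounds a strengthened LP relaxation inside the ellipsoid method.

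We give a short combinatorial proof. The algorithm opens all facilities and then repeatedly moves to the cheapest solution that has one facility fewer and differs from the current one in $O(1/\eps)$ facilities. The analysis consists of two averaging arguments, an induction on forests and a telescoping product. It gives the better ratio $O(1/\eps^2)$ in time $n^{O(1/\eps)}$, and it also covers hard capacities.
\end{abstract}

\section{Introduction}

An instance of the capacitated $k$-median (\CKM) problem consists of facilities $F$ with positive integer capacities $(u_i)_{i \in F}$, clients $C$, a metric $d$ on $F \cup C$ and a positive integer $k$. A solution opens a set $S \subseteq F$ with $|S| \le k$ and chooses an assignment $\sigma: C \to S$ in which the \emph{load} $|\sigma^{-1}(i)|$ of each facility $i$ is at most $u_i$. Its cost, to be minimized, is $\sum_{j \in C} d(j, \sigma(j))$. We write $n = |F| + |C|$.

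Without capacities, constant approximations have been known since the work of Charikar et al.~\cite{CGT99}. With capacities, this is open, and the natural LP relaxation has unbounded gap even against solutions with $(2-\eps)k$ facilities. Aardal et al.~\cite{ABG15} obtained ratio $7+\eps$ with $2k$ facilities. Li reduced the number of facilities to $(1+\eps)k$, first for uniform capacities \cite{Li15} and then for general ones \cite{Li16}. The second result has ratio $O\big(\frac1{\eps^2}\log\frac1\eps\big)$ and running time $n^{O(1/\eps)}$, and it is the theorem that we reprove. Its proof solves a configuration LP by the round-or-cut method, clusters the facilities around representatives, groups the representatives along a colored minimum spanning tree, and treats nearly isolated groups by a randomized pre-assignment.

Dai and Li \cite{DL26} recently simplified this proof. They replace the configuration LP by inequalities obtained from local instances with penalties, and keep the round-or-cut method, the representatives and the colored spanning tree. Their algorithm runs in time $\mathrm{poly}(n, 1/\eps)$, but has the larger ratio $O(1/\eps^5)$. Cheng, Mo and Ding \cite{CMD26} obtain ratio $O(\log\frac1\eps)$ for uniform capacities by greedily deleting facilities. For general capacities, their results with $(1+\eps)k$ facilities need bounded doubling dimension.

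The problem defined above is \emph{hard} \CKM. In \emph{soft} \CKM a facility may be opened several times, and each copy counts towards $k$. The theorem of \cite{Li16} is for the soft version, and that of \cite{DL26} is for the hard one. A soft instance, in which we may assume $k \le |C|$, turns into a hard instance of polynomial size and equal optimum when every facility is replaced by $k$ copies. Every solution of the new instance is a solution of the old one. We therefore work with hard capacities throughout.

\paragraph{Our contributions} We prove the theorem of \cite{Li16} from first principles, with no LP relaxation and no clustering step. The proof also removes the logarithm from the ratio.

\begin{theorem}
\label{thm:main}
There is a deterministic algorithm that, on a hard or soft \CKM instance and $\eps \in (0,1]$, runs in time $n^{O(1/\eps)}$, opens at most $(1+\eps)k$ facilities, obeys all capacities, and pays at most $O(1/\eps^2)$ times the optimum cost with $k$ facilities.
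\end{theorem}

For $\eps > 1$, run the algorithm with $\eps = 1$. The only outside result we need is that a minimum-cost assignment to a given set of facilities can be found in polynomial time, as it is a bipartite $b$-matching problem.

\paragraph{Overview} The algorithm starts with all facilities open and reduces their number by one in each step, as cheaply as it can with a swap of size $O(1/\eps)$. Suppose $m$ facilities are open, and let $\opt$ be the optimum cost. The clients can be shipped from the current facilities to the optimal ones along the edges of a forest, for a total of at most $\cost + \opt$. This forest has $m-k$ more current facilities than optimal ones. We show that it contains $m-k$ swaps, each closing one more facility than it opens, such that no facility is closed by more than two of them. An average swap then has size at most $2m/(m-k)$, and it multiplies $\cost+\opt$ by at most $1 + 2/(m-k)$. From $m = O(k)$ down to $m = (1+\eps)k$, these factors multiply to $O(1/\eps^2)$.

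While $m$ is a large multiple of $k$, the algorithm has a better option. It can make two such swaps and then open one more facility. The gain from this facility pays for both swaps, so the cost stays below $3\,\opt$ until $m = O(k)$.

Several ingredients come from earlier work. Deleting facilities one by one is the reverse greedy algorithm, analyzed for uncapacitated $k$-median by Chrobak, Kenyon and Young \cite{CKY06} and used for uniform capacities in \cite{CMD26}. The path decomposition and the gain from opening a facility (Claim~\ref{claim:paths} and Lemma~\ref{lemma:open}) are standard in local search, and go back to Korupolu, Plaxton and Rajaraman \cite{KPR00}. The exchange forest (Claim~\ref{claim:forest}) is due to P\'al, Tardos and Wexler \cite{PTW01}. Such a forest and greedy opening also appear in \cite{CMD26}. Closest to our swaps is the work of Friggstad and Wu \cite{FW26} on capacitated facility location with uniform opening costs. They cut the exchange forest into subtrees with $(1/\eps)^{O(1/\eps)}$ optimal facilities each, and use these as test swaps at a local optimum. What we add is the double cover by swaps that save exactly one facility (Lemma~\ref{lemma:cover}), and the analysis of the resulting descent.

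\paragraph{Organization} Section~\ref{sec:algorithm} states the algorithm and sets up the comparison with an optimal solution. Section~\ref{sec:steps} bounds the effect of opening or closing one facility, and Section~\ref{sec:analysis} derives Theorem~\ref{thm:main} from these bounds. Section~\ref{sec:discussion} lists open problems. The two standard claims of Section~\ref{sec:algorithm} are proved in Appendix~\ref{appendix:proofs}.

\section{The algorithm and the exchange forest}
\label{sec:algorithm}

For $S \subseteq F$, let $\cost(S)$ be the minimum cost of an assignment of $C$ to $S$ that obeys the capacities, or $\infty$ if there is none. Adding facilities to $S$ never increases $\cost(S)$. We assume that the instance is feasible and that $k \le |F|$. Fix an optimal set $O$ with exactly $k$ facilities, and let $\opt = \cost(O)$. Let $p = \lceil 48/\eps \rceil$.

\begin{algorithm}[h]
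\caption{Reverse greedy with swaps}
\label{alg:main}
\begin{algorithmic}[1]
\STATE $S \gets F$
\WHILE{$|S| > (1+\eps)k$}
\STATE replace $S$ by a cheapest set $S' \subseteq F$ among those with $|S'| = |S| - 1$ and $|S' \setminus S| \le 2p$
\ENDWHILE
\RETURN $S$ and a minimum-cost assignment to $S$
\end{algorithmic}
\end{algorithm}

We call the sets $S'$ considered in Line 3 the \emph{candidates}. A candidate opens at most $2p$ facilities and closes at most $2p+1$, so there are $n^{O(p)}$ of them. There are at most $n$ iterations, and the running time is $n^{O(1/\eps)}$. It remains to bound the cost of the output.

Consider any set $S$ of finite cost. Let $\sigma$ and $\sigma^*$ be minimum-cost assignments to $S$ and to $O$. Let $a_i$ be the load of $i \in F$ under $\sigma$, so $a_i = 0$ for $i \notin S$. Form a directed multigraph on $F$ in which each client $j$ is an arc from $\sigma(j)$ to $\sigma^*(j)$.

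\begin{claim}
\label{claim:paths}
The arcs can be partitioned into directed cycles (including loops) and directed paths so that
\begin{properties}
\item exactly $a_s$ paths start at $s$, for each $s \in S \setminus O$; \label{property:start}
\item every path ends in $O$, and at most $u_o - a_o$ paths end at $o$, for each $o \in O$. \label{property:end}
\end{properties}
\end{claim}

Shortcutting the paths and cancelling cycles gives a plan for shipping the clients of $S \setminus O$ to the unused capacity of $O$.

\begin{claim}
\label{claim:forest}
There are integers $x_{s,o} \ge 0$, for $s \in S \setminus O$ and $o \in O$, such that
\begin{properties}
\item $\sum_{o} x_{s,o} = a_s$ for each $s$, and $\sum_{s} x_{s,o} \le u_o - a_o$ for each $o$; \label{property:sums}
\item $\sum_{s,o} x_{s,o}\, d(s,o) \le \cost(S) + \opt$; \label{property:cost}
\item the pairs $\{s,o\}$ with $x_{s,o} > 0$ form a forest on $(S \setminus O) \cup O$, called the \emph{exchange forest}. \label{property:forest}
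\end{properties}
\end{claim}

\section{Opening and closing one facility}
\label{sec:steps}

\paragraph{Opening a facility} One more facility removes a $1/k$ fraction of the excess over $\opt$.

\begin{lemma}
\label{lemma:open}
If $S \ne F$ has finite cost, then some $i \in F \setminus S$ satisfies
\[
\cost(S \cup \{i\}) - \opt \le \Big(1 - \frac1k\Big)\big(\cost(S) - \opt\big).
\]
\end{lemma}

\begin{proof}
Take the partition of Claim~\ref{claim:paths}. For $o \in O$, let $C_o$ be the set of clients on the paths that end at $o$. Put the clients on cycles into any one of these sets, so that the $k$ sets $C_o$ partition $C$.

Fix $o$, and switch the clients of $C_o$ from $\sigma$ to $\sigma^*$. Switching a cycle changes no load. Switching a path moves one unit of load from its first vertex to $o$. So only the load of $o$ can grow, and it stays at most $u_o$ by Property~\ref{property:end}. In particular, facilities outside $S \cup \{o\}$ still have load $0$. Hence
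\[
\cost(S \cup \{o\}) - \cost(S) \le \sum_{j \in C_o} \big(d(j, \sigma^*(j)) - d(j, \sigma(j))\big).
\]
Over all $o \in O$, the right sides add up to $\opt - \cost(S)$. So one of them is at most $(\opt - \cost(S))/k$, which is the stated inequality for $i = o$. If this $o$ is already in $S$, then any $i \notin S$ does at least as well.
\end{proof}

\paragraph{Closing a facility} We can close a set of facilities in $S \setminus O$ if we open their neighbors in the exchange forest. We want many sets for which this saves one facility.

\begin{definition}
Let $H$ be a forest in which every edge joins the vertex class $P$ to the vertex class $Q$. For $A \subseteq P$, let $N(A) \subseteq Q$ be the set of neighbors of $A$. We call $A$ \emph{good} if $|N(A)| = |A| - 1$.
\end{definition}

\begin{lemma}
\label{lemma:cover}
Every such forest has a list of at least $|P| - |Q|$ good sets in which each vertex of $P$ occurs at most twice.
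\end{lemma}

\begin{proof}
We use induction on $|Q|$. If $Q = \emptyset$, list the singletons of $P$. Otherwise root every tree of $H$, and let $o$ be a deepest vertex of $Q$. Its children $s_1, \dots, s_r$ have no children, so $o$ is their only neighbor. Let $s_0$ be the parent of $o$, if it has one.

If $r = 0$, delete $o$ and $s_0$. This does not decrease $|P| - |Q|$, and no remaining vertex of $P$ loses a neighbor. So the list for the smaller forest works for $H$.

If $r \ge 1$, delete $o, s_1, \dots, s_r$, which decreases $|P| - |Q|$ by $r-1$, and take the list for the smaller forest. A set in this list that does not contain $s_0$ is still good in $H$. At most two sets contain $s_0$. Add $s_1$ to the first and $s_r$ to the second, as far as these sets exist. Each of them has then gained one element and one neighbor, namely $o$, so it is good in $H$. Finally, append the $r-1$ good sets $\{s_1, s_2\}, \{s_2, s_3\}, \dots, \{s_{r-1}, s_r\}$. The list is now long enough, and each of $s_1, \dots, s_r$ occurs in it at most twice.
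\end{proof}

Averaging over the list gives a swap that is both small and cheap. Define
\[
g(m) := m - k - 2m/p.
\]

\begin{lemma}
\label{lemma:close}
Let $S$ have finite cost and size $m$, where $g(m) > 0$. Then there is a set $S' \subseteq F$ with $|S'| = m - 1$ and $|S' \setminus S| < p$ such that
\[
\cost(S') + \opt \le \Big(1 + \frac{2}{g(m)}\Big)\big(\cost(S) + \opt\big).
\]
\end{lemma}

\begin{proof}
Take $x$ from Claim~\ref{claim:forest}. Let $H$ be the subgraph of the exchange forest induced on $P = S \setminus O$ and $Q = O \setminus S$. Note that $|P| - |Q| = m - k$. Define the weight of $A \subseteq P$ as $w(A) = \sum_{s \in A,\, o \in O} x_{s,o}\, d(s,o)$.

By Lemma~\ref{lemma:cover}, there is a list of at least $m-k$ good sets of total size at most $2m$ and total weight at most $2w(P)$. At most $2m/p$ of them have size more than $p$, so at least $g(m)$ have size at most $p$. The lightest of these, $A$, satisfies
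\[
w(A) \le \frac{2w(P)}{g(m)} \le \frac{2(\cost(S) + \opt)}{g(m)},
\]
by Property~\ref{property:cost}.

Let $S' = (S \setminus A) \cup N(A)$. As $A$ is good, $|S'| = m-1$ and $|S' \setminus S| = |A| - 1 < p$. Starting from $\sigma$, move $x_{s,o}$ of the clients of $s$ to $o$, for every $s \in A$ and $o \in O$. By Property~\ref{property:sums}, this empties $A$ and violates no capacity. A facility that receives a client lies in $N(A)$ or in $S \cap O$, so it belongs to $S'$. By the triangle inequality, a client that moves from $s$ to $o$ pays at most $d(s,o)$ more. Thus $\cost(S') \le \cost(S) + w(A)$.
\end{proof}

\section{Going down to $(1+\eps)k$ open facilities}
\label{sec:analysis}

Let $S_m$ be the set of size $m$ held by Algorithm~\ref{alg:main}. The output is $S_h$ with $h = \lfloor (1+\eps)k \rfloor$, unless $|F| \le h$. In that case the output is $F$, and $\cost(F) \le \opt$. So assume $|F| > h$. Let $M = \min\{|F|, 12k\} > h$ and $k' = (1 + \eps/2)k$. Since $p \ge 48/\eps$ and $g$ is increasing, we have
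\begin{equation}
\label{equ:g}
g(m) \ge m - k' \quad \text{for } m \le 12k, \qquad\qquad g(m) \ge 12k - k' \ge 10k \quad \text{for } m \ge 12k.
\end{equation}

\begin{lemma}
\label{lemma:first-phase}
For all $m$ with $M \le m \le |F|$, we have $\cost(S_m) \le 3\,\opt$.
\end{lemma}

\begin{proof}
This holds for $S_{|F|} = F$. Suppose it holds for some $m > M$; then $m - 1 \ge 12k$. Apply Lemma~\ref{lemma:close} twice, starting from $S_m$. By \eqref{equ:g}, we get a set $T$ of size $m-2$ with
\[
\cost(T) + \opt \le \Big(1 + \frac1{5k}\Big)^2 \cdot 4\,\opt \le \Big(4 + \frac2k\Big)\opt.
\]
Lemma~\ref{lemma:open} then gives a facility $i \notin T$ with
\[
\cost(T \cup \{i\}) - \opt \le \Big(1 - \frac1k\Big)\Big(2 + \frac2k\Big)\opt \le 2\,\opt.
\]
The set $T \cup \{i\}$ has size $m-1$ and at most $2(p-1)+1$ facilities outside $S_m$. So it is a candidate, and $\cost(S_{m-1}) \le 3\,\opt$.
\end{proof}

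\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $h < m \le M$, we have $g(m) \ge m - k' > \eps k/2$ by \eqref{equ:g}. The set that Lemma~\ref{lemma:close} gives for $S_m$ is a candidate, so
\[
\cost(S_{m-1}) + \opt \le \frac{m - k' + 2}{m - k'}\,\big(\cost(S_m) + \opt\big).
\]
These factors telescope. With Lemma~\ref{lemma:first-phase}, we obtain
\[
\cost(S_h) + \opt \le \frac{(M - k' + 1)(M - k' + 2)}{(h + 1 - k')(h + 2 - k')} \cdot 4\,\opt \le \Big(\frac{13k}{\eps k/2}\Big)^2 \cdot 4\,\opt = \frac{2704}{\eps^2}\,\opt.
\]
In particular, $S_h$ admits an assignment that obeys all capacities. It has at most $(1+\eps)k$ facilities, and the running time was bounded in Section~\ref{sec:algorithm}.
\end{proof}

\section{Discussion}
\label{sec:discussion}

We have shown that reverse greedy with swaps of size $O(1/\eps)$ gives ratio $O(1/\eps^2)$ for \CKM with $(1+\eps)k$ open facilities. The exponent $2$ in the ratio is the ``twice'' of Lemma~\ref{lemma:cover}. We did not try to optimize the bound.

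Our algorithm enumerates swaps, so it does not match the running time of \cite{DL26}. Can a cheap swap be found in time $\mathrm{poly}(n, 1/\eps)$? Is there an equally short argument for the setting of \cite{DL16, DL26}, where $k$ facilities are opened and the capacities are exceeded by a factor $1+\eps$? The main question, a constant approximation that violates no constraint, remains open.

\appendix

\section{Omitted proofs}
\label{appendix:proofs}

\subsection{Proof of Claim~\ref{claim:paths}}
\begin{proof}
Let $b_i$ be the load of $i$ under $\sigma^*$. Vertex $i$ has out-degree $a_i$ and in-degree $b_i$. Remove directed cycles while there are any; this preserves the difference of the two degrees at every vertex. Then remove maximal directed paths until no arc is left. Each such path starts at a vertex whose current in-degree is $0$ and ends at a vertex whose current out-degree is $0$. So no vertex is both the start of a path and the end of a path. Hence $\max\{a_i - b_i, 0\}$ paths start at $i$, and $\max\{b_i - a_i, 0\}$ paths end at $i$. Both properties follow, because $b_i = 0$ for $i \notin O$ and $a_i, b_i \le u_i$ for all $i$.
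\end{proof}

\subsection{Proof of Claim~\ref{claim:forest}}
\begin{proof}
Let $x_{s,o}$ be the number of paths from $s$ to $o$ in Claim~\ref{claim:paths}. Then Property~\ref{property:sums} holds. By the triangle inequality, for any path from $s$ to $o$, the distance $d(s,o)$ is at most the sum of $d(j, \sigma(j)) + d(j, \sigma^*(j))$ over the clients $j$ on the path. No client is on two paths, so Property~\ref{property:cost} holds.

Suppose the pairs with $x_{s,o} > 0$ contain a cycle. The graph is bipartite, so we can alternately add and subtract a number $\delta$ along the cycle without changing any sum in Property~\ref{property:sums}. One of the two ways of doing so does not increase $\sum_{s,o} x_{s,o}\, d(s,o)$. Choose that way, and let $\delta$ be the smallest of the entries being decreased. The entries remain non-negative integers, and at least one more of them is zero. Repeating this yields Property~\ref{property:forest}.
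\end{proof}

\end{document}
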